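\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,text={16cm,22.5cm},centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\numberwithin{equation}{section}
\newcommand{\qed}{\hglue 0pt\hfill$\square$\par}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\BV}{\textsl{BV}^+}
\newcommand{\dd}{\,{\rm d}}

\title{A Short Existence Proof for the Quasi-static Elastic Contact Problem with Coulomb Friction:\\ Compactness from One More Time Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

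\begin{document}
\maketitle

\begin{abstract}
Ballard and Iurlano proved that, under their condition~$\mathscr{C}$ on the friction coefficient, the 2D quasi-static elastic contact problem with Coulomb friction has a solution for every right-continuous load of bounded variation, and an absolutely continuous solution if the load is absolutely continuous. We give a short proof of this theorem. The new observation is that condition~$\mathscr{C}$ and the solvability of a single time step together imply strong compactness: it suffices to perform one more time step, starting from the weak limit. The passage to continuous time then needs no compensated compactness, no Helly theorem and no chain rule, and it is the same in every dimension and for every anisotropy. As an example, we obtain solutions in 3D when the friction coefficient has a small Lipschitz norm, without the shift technique.
\end{abstract}

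\section{Introduction}

An elastic body that is slowly dragged along a rough obstacle sometimes follows the load quietly, and sometimes slips abruptly or squeals. In the quasi-static model, where inertia is neglected, an abrupt response can only appear as a jump in time of the displacement. It is therefore of interest to know when a continuous load admits a continuous response.

Ballard and Iurlano~\cite{BI25} gave an answer in two dimensions. They formulated the problem for functions of bounded variation in time, and introduced a condition on the friction coefficient, called condition~$\mathscr{C}$. Under this condition, they constructed a solution which is absolutely continuous whenever the load is \cite[Theorem~2.9]{BI25}. They also showed by examples that spontaneous jumps may occur when friction is too large.

The purpose of this paper is to give a short proof of their existence theorem, with its hypotheses unchanged. The theorem is stated in Section~\ref{sec:setting} and proved in Section~\ref{sec:proof}. Section~\ref{sec:example} contains an example in arbitrary dimension, which is not needed for the proof.

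\subsection{Formulation of the problem}

The body occupies a domain $\Omega\subset\mathbb{R}^N$ with outward unit normal $\mathbf{n}$. A displacement $\bu$ produces the stress $\boldsymbol{\sigma}(\bu)=\boldsymbol{\Lambda}\boldsymbol{\varepsilon}(\bu)$, where $\boldsymbol{\varepsilon}(\bu)$ is the symmetric part of $\nabla\bu$, and the traction $\mathbf{t}=\boldsymbol{\sigma}(\bu)\mathbf{n}$. On the boundary, we write $\bv=v_{\rm n}\mathbf{n}+\bv_{\rm t}$ with $\bv_{\rm t}\cdot\mathbf{n}=0$. The data are a volume force $\mathbf{F}(s)$ and a surface force $\mathbf{T}(s)$, depending on the time $s\in[0,S]$, a gap $g$, a friction coefficient $f\geq0$ and an initial displacement. Formally, the \emph{quasi-static problem} reads:
\begin{equation}
\label{eq:formal}
\left\{\quad
\begin{aligned}
&\text{div}\,\boldsymbol{\sigma}(\bu)+\mathbf{F}=\mathbf{0} &&\text{in }\Omega,\\
&\bu=\mathbf{0} &&\text{on }\Gamma_U,\\
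&\mathbf{t}=\mathbf{T} &&\text{on }\Gamma_T,\\
&u_{\rm n}\leq g,\qquad t_{\rm n}\leq0,\qquad t_{\rm n}(u_{\rm n}-g)=0 &&\text{on }\Gamma_C,\\
&|\mathbf{t}_{\rm t}|\leq-ft_{\rm n},\qquad \mathbf{t}_{\rm t}\cdot\dot{\bu}_{\rm t}-ft_{\rm n}|\dot{\bu}_{\rm t}|=0\quad &&\text{on }\Gamma_C.
\end{aligned}
\right.
\end{equation}
Freezing the load and replacing $\dot{\bu}$ by $\bu-\bw$, where $\bw$ is a given previous displacement, gives the \emph{incremental problem}.

\subsection{Historical background}

The mathematical study of Coulomb friction in elasticity goes back to Duvaut and Lions~\cite{DL}. The incremental problem was solved for small friction by Ne\v{c}as, Jaru\v{s}ek and Haslinger~\cite{NJH}, Jaru\v{s}ek~\cite{Jarusek}, and Eck and Jaru\v{s}ek~\cite{EJ}. In these works, compactness comes from additional regularity of the contact pressure, obtained by a shift technique. The same technique underlies the quasi-static results of Andersson~\cite{Andersson} and of Rocca and Cocu~\cite{RC}.

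In~\cite{BI23}, Ballard and Iurlano solved the 2D incremental problem without that technique, for arbitrarily large friction if the material is isotropic. Their tool is a compensated compactness property of the planar Neumann-to-Dirichlet operator.

Their proof of the quasi-static theorem~\cite[Section~4]{BI25}, the only one we know of, takes two results from~\cite{BI23}. The incremental existence theorem provides time-discrete solutions. After Helly's theorem has been applied, the compensated compactness property provides the strong convergence of the contact pressures. The friction law is then recovered from an energy inequality, by means of the chain rule for functions of bounded variation and a separate estimate of the jump terms. The argument is written for isotropic materials, and its adaptation to anisotropic ones is left to the reader.

\subsection{General overview of the proof}

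The difficulty is that both the contact condition and the friction law contain the product of a traction and a displacement or velocity, and that time discretization only yields weak convergence of each factor.

Let $\bu_k$ be displacements that satisfy all the conditions in~\eqref{eq:formal} not involving the velocity, for converging loads, and let $\bu$ be their weak limit. Let $\bu'$ solve the incremental problem for the limit load, \emph{with $\bu$ as previous displacement}. Condition~$\mathscr{C}$ bounds $\|\bu'-\bu_k\|^2$, up to a vanishing error, by the residual of the friction law at $\bu'$, evaluated on the slip $\bu'-\bu_k$. In this residual the traction does not depend on $k$, so weak convergence suffices to pass to the limit. The limit is zero, by the choice of $\bu'$. Hence $\bu_k$ converges strongly. Once this is known, the friction law passes to the limit because its residual is convex in the velocity.

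The only result about friction that we quote is the incremental existence theorem of~\cite{BI23}, which is also the starting point of~\cite{BI25}. We use its statement alone, and do not claim to simplify its proof. No result proved in~\cite{BI25} is used, but two ideas come from there. Proposition~\ref{prop:estimate} is the computation of \cite[Proposition~2.8]{BI25}, with the residual retained, and difference quotients with respect to the variation of the load appear in \cite[Proposition~4.9]{BI25}. The time stepping is Moreau's~\cite{Moreau}. Identifying a point by solving a resolvent problem at that point is a classical device for monotone operators, associated with Minty~\cite{Minty}. What we believe to be new is its use as a source of compactness in Coulomb friction (Proposition~\ref{prop:compact}).

\section{Setting of the problem and main result}
\label{sec:setting}

\subsection{Geometry and traces}

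The standing assumptions are those of~\cite{BI25}. The set $\Omega$ is open, bounded, connected and of class $C^{1,1}$. The sets $\Gamma_U,\Gamma_T,\Gamma_C$ are disjoint and open in $\partial\Omega$, and their closures cover it. The part $\Gamma_U$ has positive measure, and $\Gamma_C$ is Lipschitz and lies at a positive distance from $\Gamma_U$. The tensor $\boldsymbol{\Lambda}\in L^\infty(\Omega)$ is symmetric and uniformly positive definite on symmetric matrices. Finally, $g\in H^{1/2}(\Gamma_C)$ and $f\in W^{1,\infty}(\Gamma_C)$, with $f\geq0$.

By Korn's inequality, $V:=\{\bv\in H^1(\Omega;\mathbb{R}^N)\mid\bv=\mathbf{0}\text{ on }\Gamma_U\}$ is a Hilbert space for:
\[
a(\bu,\bv):=\int_\Omega\boldsymbol{\varepsilon}(\bu):\boldsymbol{\Lambda}\boldsymbol{\varepsilon}(\bv),\qquad\|\bv\|:=a(\bv,\bv)^{1/2}.
\]
A \emph{load} is an element $\ell=(\mathbf{F},\mathbf{T})$ of $Y:=L^2(\Omega;\mathbb{R}^N)\times L^2(\Gamma_T;\mathbb{R}^N)$. We set $\|\ell\|_Y:=\|\mathbf{F}\|_{L^2}+\|\mathbf{T}\|_{L^2}$ and $\ell(\bv):=\int_\Omega\mathbf{F}\cdot\bv+\int_{\Gamma_T}\mathbf{T}\cdot\bv$, and we fix $c>0$ such that $|\ell(\bv)|\leq c\|\ell\|_Y\|\bv\|$ for all $\ell$ and $\bv$. Brackets denote the pairing between $H^{1/2}(\Gamma_C)$ and its dual $H^{-1/2}(\Gamma_C)$, and $P$ is the closed convex cone of nonnegative elements of $H^{-1/2}(\Gamma_C)$.

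The trace operator $V\to H^{1/2}(\Gamma_C;\mathbb{R}^N)$ is bounded and has a bounded linear right inverse. Multiplication by a Lipschitz function is bounded on $H^{1/2}$, and taking the modulus does not increase the Gagliardo norm. Therefore:
\begin{equation}
\label{eq:traces}
\|z_{\rm n}\|_{H^{1/2}}\leq C\|\bz\|,\qquad\bigl\|f|\bz_{\rm t}|\bigr\|_{H^{1/2}}\leq C\|f\|_{W^{1,\infty}}\|\bz\|.
\end{equation}
If $\bz_k\rightharpoonup\bz$ in $V$, the traces converge strongly in $L^2(\Gamma_C)$. Together with~\eqref{eq:traces}, this gives:
\begin{equation}
\label{eq:weakmod}
f|\bz_{k,{\rm t}}|\rightharpoonup f|\bz_{\rm t}|\quad\text{weakly in }H^{1/2}(\Gamma_C).
\end{equation}

A \emph{state} is a pair $q=(\bu,\ell)\in V\times Y$ such that $a(\bu,\bz)=\ell(\bz)$ for all $\bz\in V$ vanishing on $\Gamma_C$. This is the weak form of the first three lines of~\eqref{eq:formal}. States form a closed subspace $Q$ of $V\times Y$, with the norm $\|q\|_Q:=\|\bu\|+\|\ell\|_Y$. The \emph{pressure} $p_q=-t_{\rm n}\in H^{-1/2}(\Gamma_C)$ of a state is defined by Green's formula:
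\begin{equation}
\label{eq:pressure}
\langle p_q,z_{\rm n}\rangle=\ell(\bz)-a(\bu,\bz)\qquad\text{for all }\bz\in V\text{ with }\bz_{\rm t}=\mathbf{0}\text{ on }\Gamma_C.
\end{equation}
The map $q\mapsto p_q$ is linear and bounded. For $q\in Q$ and $\bz\in V$, we define the \emph{residual}:
\begin{equation}
\label{eq:residual}
R(q;\bz):=a(\bu,\bz)-\ell(\bz)+\bigl\langle p_q,z_{\rm n}+f|\bz_{\rm t}|\bigr\rangle.
\end{equation}
Formally, $R(q;\bz)=\int_{\Gamma_C}(\mathbf{t}_{\rm t}\cdot\bz_{\rm t}-ft_{\rm n}|\bz_{\rm t}|)$, so the last line of~\eqref{eq:formal} says that $R(q;\cdot)\geq0$ and $R(q;\dot{\bu})=0$. The next lemma is immediate from~\eqref{eq:traces}, \eqref{eq:weakmod} and the triangle inequality.

\begin{lemm}
\label{lem:R}
The residual has the following properties.
\begin{itemize}
\item[(i)] It is linear in $q$, and $|R(q;\bz)|\leq M\|q\|_Q\|\bz\|$ for some constant $M$.
\item[(ii)] If $q_k\to q$ strongly and $\bz_k\rightharpoonup\bz$ weakly, then $R(q_k;\bz_k)\to R(q;\bz)$.
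\item[(iii)] It is positively homogeneous in $\bz$, and convex in $\bz$ if $p_q\in P$.
\end{itemize}
\end{lemm}

\subsection{The incremental problem}

The contact conditions for a state $q=(\bu,\ell)$ take the weak form:
\begin{equation}
\label{eq:contact}
p_q\in P\qquad\text{and}\qquad\forall\pi\in P,\quad\langle\pi-p_q,g-u_{\rm n}\rangle\geq0.
\end{equation}
We call $q$ \emph{admissible} if it satisfies~\eqref{eq:contact} and $R(q;\bz)\geq0$ for all $\bz\in V$. In the notation of~\cite{BI25}, this means $\bu\in\mathscr{A}(\mathbf{F},\mathbf{T},f)$.

\begin{defi}[Incremental problem]
Given $\ell\in Y$ and $\bw\in V$, find a state $q=(\bu,\ell)$ satisfying~\eqref{eq:contact} and:
\begin{equation}
\label{eq:incr}
\forall\bv\in V,\qquad a(\bu,\bv-\bu)\geq\ell(\bv-\bu)-\bigl\langle p_q,\,v_{\rm n}-u_{\rm n}+f|\bv_{\rm t}-\bw_{\rm t}|-f|\bu_{\rm t}-\bw_{\rm t}|\bigr\rangle.
\end{equation}
\end{defi}

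Inequality~\eqref{eq:incr} reads $R(q;\bv-\bw)\geq R(q;\bu-\bw)$. The minimum of a positively homogeneous function, if it exists, is zero. Hence $q$ solves the incremental problem if and only if:
\begin{equation}
\label{eq:incrR}
q\text{ is admissible}\qquad\text{and}\qquad R(q;\bu-\bw)=0.
\end{equation}

For anisotropic materials, \cite{BI23} requires $f$ to be bounded on $\Gamma_C$ by a threshold $f_{\max}(\boldsymbol{\Lambda}(x))$ that depends only on the local elastic moduli. This is condition~(1.5) of~\cite{BI25}. The threshold is infinite for isotropic materials, and its value plays no role below.

\begin{theo}[{\cite[Theorem~2.13 and Section~3.2]{BI23}}]
\label{theo:incr}
Let $N=2$ and $\boldsymbol{\Lambda}\in W^{1,\infty}(\Omega)$. Suppose that $\boldsymbol{\Lambda}$ is isotropic at every point, or that $f$ obeys the above bound. Then the incremental problem has a solution for every $\ell\in Y$ and every $\bw\in V$.
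\end{theo}

\subsection{The quasi-static problem and statement of the theorem}

Let $S>0$. We denote by $\BV([0,S];E)$ the right-continuous functions of bounded variation with values in $E$, and by $\mathscr{M}([0,S];V)$ the $V$-valued measures of finite variation. For $\bu\in\BV([0,S];V)$, the measure $\dot{\bu}$ is determined by $\dot{\bu}(\{0\})=\mathbf{0}$ and $\dot{\bu}(]s,s'])=\bu(s')-\bu(s)$. If $q\in\BV([0,S];Q)$, and $\bnu\in\mathscr{M}([0,S];V)$ has density $\bar{\bnu}$ with respect to its variation $\|\bnu\|$, we write:
\[
\int_{[0,S]}R(q;\bnu):=\int_{[0,S]}R\bigl(q(s);\bar{\bnu}(s)\bigr)\dd\|\bnu\|(s).
\]
From now on, $L=(\mathbf{F},\mathbf{T})\in\BV([0,S];Y)$ is a given load history.

\begin{defi}[Quasi-static problem]
\label{def:qs}
Let $(\bu_0,L(0))$ be an admissible state. A function $\bu\in\BV([0,S];V)$ with $\bu(0)=\bu_0$ is a solution if $q(s):=(\bu(s),L(s))$ is a state satisfying~\eqref{eq:contact} for every $s\in[0,S]$, and:
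\begin{equation}
\label{eq:qs}
\forall\bnu\in\mathscr{M}([0,S];V),\qquad\int_{[0,S]}R(q;\bnu)\geq\int_{[0,S]}R(q;\dot{\bu}).
\end{equation}
\end{defi}

Expanding $R$ gives \cite[Definition~2.6]{BI25}, with $t_{\rm n}(s):=-p_{q(s)}$. This function belongs to $\BV([0,S];H^{-1/2}(\Gamma_C))$, since $q\mapsto p_q$ is linear and bounded.

\begin{defi}
The coefficient $f$ fulfils condition~$\mathscr{C}$ for $L$ if there is $\theta\in[0,1[$ such that, for all $s,s'\in[0,S]$ and all admissible states $q=(\bu,L(s))$ and $q'=(\bu',L(s'))$:
\begin{equation}
\label{eq:C}
\bigl\langle p_q-p_{q'},f|\bu'_{\rm t}-\bu_{\rm t}|\bigr\rangle\leq\theta\,\|\bu'-\bu\|\Bigl(\|\bu'-\bu\|+\|L(s')-L(s)\|_Y\Bigr).
\end{equation}
\end{defi}

This is \cite[Definition~2.7]{BI25}, in its weaker, load-dependent version. Indeed, $p_q-p_{q'}$ is the normal traction of $\bu'-\bu$, and:
\[
\|L(s')-L(s)\|_Y=\|\text{div}\,\boldsymbol{\sigma}(\bu'-\bu)\|_{L^2(\Omega)}+\|\boldsymbol{\sigma}(\bu'-\bu)\mathbf{n}\|_{L^2(\Gamma_T)}.
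\]

\begin{theo}
\label{theo:main}
Let $L\in\BV([0,S];Y)$, let $f$ fulfil condition~$\mathscr{C}$ for $L$, and let $(\bu_0,L(0))$ be admissible. Assume the hypotheses of Theorem~\ref{theo:incr} or, more generally and in any dimension, that:
\begin{equation}
\label{eq:I}
\text{the incremental problem is solvable for all }\ell\in L([0,S])\text{ and all }\bw\in V.
\end{equation}
Then the quasi-static problem has a solution $\bu\in\BV([0,S];V)$. If $L$ is absolutely continuous, so is $\bu$, and for almost all $s\in[0,S]$ and all $\bv\in V$:
\begin{equation}
\label{eq:pointwise}
a\bigl(\bu(s),\bv-\dot{\bu}(s)\bigr)\geq L(s)\bigl(\bv-\dot{\bu}(s)\bigr)+\bigl\langle t_{\rm n}(s),\,v_{\rm n}-\dot{u}_{\rm n}(s)+f|\bv_{\rm t}|-f|\dot{\bu}_{\rm t}(s)|\bigr\rangle.
\end{equation}
\end{theo}

Under the hypotheses of Theorem~\ref{theo:incr}, this is \cite[Theorem~2.9]{BI25}, the anisotropic case included. The proof is given in Section~\ref{sec:proof}.

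\section{An example: small friction in any dimension}
\label{sec:example}

Nothing in this section is used in Section~\ref{sec:proof}. We consider the one general situation in which condition~$\mathscr{C}$ is verified in~\cite{BI25}, namely that of a small Lipschitz norm of $f$ (see also~\cite{Andersson}). In that situation \eqref{eq:I} can be proved directly, so that even Theorem~\ref{theo:incr} is not needed. Set:
\[
\kappa:=\sup\bigl\{\langle p_q,f|\bz_{\rm t}|\rangle\bigm|\|q\|_Q\leq1,\ \|\bz\|\leq1\bigr\}.
\]
By~\eqref{eq:traces}, $\kappa\leq C\|f\|_{W^{1,\infty}}$, where $C$ depends only on the geometry and on $\boldsymbol{\Lambda}$.

\begin{prop}
If $\kappa<1$, then condition~$\mathscr{C}$ and~\eqref{eq:I} hold for every load history. Hence Theorem~\ref{theo:main} applies in any dimension, with $\boldsymbol{\Lambda}\in L^\infty(\Omega)$ and $g\in H^{1/2}(\Gamma_C)$.
\end{prop}

\noindent\textbf{Proof.} The definition of $\kappa$, applied to $q-q'$ and $\bu'-\bu$, gives~\eqref{eq:C} with $\theta=\kappa$. To prove~\eqref{eq:I}, fix $\ell$ and $\bw$. As in~\cite{BI23}, we take the pressure as the unknown, and use a Galerkin scheme in the manner of Brezis~\cite{Brezis}.

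\medskip
\noindent\textbf{Step 1.} \textit{Prescribed pressure.} For $\pi\in P$, let $\bU=\bU(\pi)$ be the unique minimizer on $V$ of the strictly convex, continuous and coercive functional:
\[
\bv\mapsto\tfrac12\|\bv\|^2-\ell(\bv)+\bigl\langle\pi,v_{\rm n}+f|\bv_{\rm t}-\bw_{\rm t}|\bigr\rangle.
\]
Its optimality condition is~\eqref{eq:incr}, with $(\bU,\pi)$ in place of $(\bu,p_q)$. Testing it with $\bU\pm\bz$, where $\bz_{\rm t}=\mathbf{0}$, shows that $q=(\bU,\ell)$ is a state with pressure $\pi$. Thus $R(q;\cdot)\geq0$ and $R(q;\bU-\bw)=0$. Adding the optimality conditions for $\pi$ and $\pi'$ gives:
\[
\|\bU(\pi')-\bU(\pi)\|^2\leq C\|\pi'-\pi\|_{H^{-1/2}}\bigl(\|\bU(\pi')-\bU(\pi)\|+\|\bU(\pi)\|+\|\bw\|\bigr),
\]
so $\bU$ is continuous on $P$. Since $R(q;\bU-\bw)=0$ and $\|\pi\|_{H^{-1/2}}\leq C(1+\|\bU\|)$, we have:
\[
\langle\pi,g-U_{\rm n}\rangle=a(\bU,\bU-\bw)-\ell(\bU-\bw)+\bigl\langle\pi,g-w_{\rm n}+f|\bU_{\rm t}-\bw_{\rm t}|\bigr\rangle\geq\|\bU\|^2-C(1+\|\bU\|).
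\]
Hence there is $r>0$ such that $\langle\pi,g-U_{\rm n}(\pi)\rangle\leq0$ implies $\|\pi\|_{H^{-1/2}}+\|\bU(\pi)\|<r$.

\medskip
\noindent\textbf{Step 2.} \textit{Approximation.} Let $P_k$ be an increasing sequence of finitely generated convex cones whose union is dense in $P$, and let $B_k:=\{\pi\in P_k\mid\|\pi\|_{H^{-1/2}}\leq r\}$. By Brouwer's theorem, a variational inequality with a continuous operator on a nonempty finite-dimensional compact convex set is solvable~\cite{HS}. So there is $\pi_k\in B_k$ such that $\bu_k:=\bU(\pi_k)$ satisfies $\langle\pi-\pi_k,g-u_{k,{\rm n}}\rangle\geq0$ for all $\pi\in B_k$. The choice $\pi=0$ gives $\|\pi_k\|_{H^{-1/2}}+\|\bu_k\|<r$. By convexity, the inequality then extends to all $\pi\in P_k$, that is:
\[
\langle\pi_k,g-u_{k,{\rm n}}\rangle=0\qquad\text{and}\qquad\forall\pi\in P_k,\quad\langle\pi,g-u_{k,{\rm n}}\rangle\geq0.
\]

\noindent\textbf{Step 3.} \textit{Convergence.} Along a subsequence, $\bu_k\rightharpoonup\bu$. Then $q:=(\bu,\ell)$ is a state, and $\langle\pi,g-u_{\rm n}\rangle\geq0$ for all $\pi\in P$. Set $q_k:=(\bu_k,\ell)$ and $\bz_k:=\bu_k-\bu$. As $\langle\pi_k,z_{k,{\rm n}}\rangle=\langle\pi_k,g-u_{\rm n}\rangle\geq0$, the inequality $R(q_k;-\bz_k)\geq0$ yields:
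\[
\|\bz_k\|^2\leq\ell(\bz_k)-a(\bu,\bz_k)+\bigl\langle p_q,f|\bz_{k,{\rm t}}|\bigr\rangle+\bigl\langle p_{q_k-q},f|\bz_{k,{\rm t}}|\bigr\rangle\leq o(1)+\kappa\|\bz_k\|^2,
\]
by~\eqref{eq:weakmod} and $q_k-q=(\bz_k,0)$. Therefore $q_k\to q$ and $\pi_k\to p_q$ strongly. It follows that $p_q\in P$ and $\langle p_q,g-u_{\rm n}\rangle=0$ and, by Lemma~\ref{lem:R}(ii), that $R(q;\cdot)\geq0$ and $R(q;\bu-\bw)=0$. So $q$ satisfies~\eqref{eq:incrR}.\qed

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

By Theorem~\ref{theo:incr}, we may assume~\eqref{eq:I}. Condition~$\mathscr{C}$ enters only through the following estimate.

\begin{prop}
\label{prop:estimate}
If $q=(\bu,L(s))$ and $q'=(\bu',L(s'))$ are admissible, then:
\begin{equation}
\label{eq:key}
(1-\theta)\|\bu'-\bu\|^2\leq R(q';\bu'-\bu)+(c+\theta)\|L(s')-L(s)\|_Y\|\bu'-\bu\|.
\end{equation}
\end{prop}

\noindent\textbf{Proof.} Set $\bz:=\bu'-\bu$ and $\ell:=L(s')-L(s)$. As $R(q;\bz)\geq0$:
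\[
R(q';\bz)\geq R(q'-q;\bz)=\|\bz\|^2-\ell(\bz)+\langle p_{q'}-p_q,z_{\rm n}\rangle-\bigl\langle p_q-p_{q'},f|\bz_{\rm t}|\bigr\rangle.
\]
Taking $\pi=p_{q'}$ in~\eqref{eq:contact} for $q$, taking $\pi=p_q$ in~\eqref{eq:contact} for $q'$, and adding, we see that the first bracket is nonnegative. The second bracket is at most $\theta\|\bz\|(\|\bz\|+\|\ell\|_Y)$ by~\eqref{eq:C}, and $\ell(\bz)\leq c\|\ell\|_Y\|\bz\|$.\qed

\bigskip
The same estimate gives compactness, when $q'$ is obtained by one time step from a weak limit.

\begin{prop}
\label{prop:compact}
Let $(\bu_k,L(s_k))$ be admissible states such that $\bu_k\rightharpoonup\bu$ weakly in $V$ and $L(s_k)\to L(s)$ in $Y$, for some $s\in[0,S]$. Then $\bu_k\to\bu$ strongly, and $(\bu,L(s))$ is admissible.
\end{prop}

\noindent\textbf{Proof.} By~\eqref{eq:I}, the incremental problem with $\ell=L(s)$ and $\bw=\bu$ has a solution $q'=(\bu',L(s))$. By~\eqref{eq:incrR}, $q'$ is admissible and $R(q';\bu'-\bu)=0$. Apply~\eqref{eq:key} to $(\bu_k,L(s_k))$ and $q'$. Since $\bu_k$ is bounded, Lemma~\ref{lem:R}(ii) gives:
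\[
(1-\theta)\limsup_{k\to\infty}\|\bu'-\bu_k\|^2\leq\lim_{k\to\infty}R(q';\bu'-\bu_k)=R(q';\bu'-\bu)=0.
\]
Thus $\bu_k\to\bu'$ strongly. Consequently $\bu=\bu'$, and $(\bu,L(s))=q'$ is admissible.\qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{theo:main}.} The function $s\mapsto\text{var}(L;[0,s])$ is nondecreasing and right-continuous. Let $\mu$ be its Stieltjes measure on $[0,S]$, so that $\mu(\{0\})=0$ and:
\[
\|L(s')-L(s)\|_Y\leq\mu(]s,s'])\qquad\text{for }s\leq s'.
\]
Set $K:=(c+\theta)/(1-\theta)$.

\medskip
\noindent\textbf{Step 1.} \textit{Time stepping.} For $m\geq1$, let $s_i:=iS/m$ and $I_i:=\left]s_{i-1},s_i\right]$. Starting from $\bu_0$, let $q_i=(\bu_i,L(s_i))$ solve the incremental problem with $\bw=\bu_{i-1}$, for $i=1,\dots,m$. All these states are admissible and $R(q_i;\bu_i-\bu_{i-1})=0$, so~\eqref{eq:key} gives $\|\bu_i-\bu_{i-1}\|\leq K\mu(I_i)$. For $s\in I_i$, set:
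\[
s^m:=s_i,\qquad q^m(s)=\bigl(\bu^m(s),L(s^m)\bigr):=q_i,\qquad\bxi^m(s):=\frac{\bu_i-\bu_{i-1}}{\mu(I_i)},
\]
with $\bxi^m(s):=\mathbf{0}$ if $\mu(I_i)=0$, in which case $\bu_i=\bu_{i-1}$. For all $s\in\left]0,S\right]$, we then have:
\begin{equation}
\label{eq:discrete}
\|\bxi^m(s)\|\leq K,\qquad\bu^m(s)=\bu_0+\int_{]0,s^m]}\bxi^m\dd\mu,\qquad R\bigl(q^m(s);\bxi^m(s)\bigr)=0.
\end{equation}

\noindent\textbf{Step 2.} \textit{The limit.} Along a subsequence, $\bxi^m\rightharpoonup\bxi$ weakly in the Hilbert space $L^2([0,S],\mu;V)$. Define:
\[
\bu(s):=\bu_0+\int_{]0,s]}\bxi\dd\mu,\qquad q(s):=\bigl(\bu(s),L(s)\bigr).
\]
By construction, $\bu\in\BV([0,S];V)$, $\bu(0)=\bu_0$ and $\dot{\bu}=\bxi\mu$. Fix $s\in\left]0,S\right]$. Since $s\leq s^m\leq s+S/m$, we have $\mu(]s,s^m])\to0$, whether or not $\mu$ has atoms. Hence $L(s^m)\to L(s)$ and, by~\eqref{eq:discrete}, $\bu^m(s)\rightharpoonup\bu(s)$. Proposition~\ref{prop:compact} shows that $q(s)$ is admissible and that $q^m(s)\to q(s)$ strongly. The state $q(0)$ is admissible by hypothesis. In particular, \eqref{eq:contact} holds at all times.

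\medskip
\noindent\textbf{Step 3.} \textit{The friction law.} By Lemma~\ref{lem:R} and the admissibility of $q(s)$, the functional:
\[
\Phi(\boldsymbol{\eta}):=\int_{]0,S]}R\bigl(q(s);\boldsymbol{\eta}(s)\bigr)\dd\mu(s)
\]
is nonnegative, convex and bounded on bounded subsets of $L^2([0,S],\mu;V)$. It is therefore continuous, and weakly lower semicontinuous. By~\eqref{eq:discrete} and Lemma~\ref{lem:R}(i):
\[
\Phi(\bxi^m)=\int_{]0,S]}R(q-q^m;\bxi^m)\dd\mu\leq MK\int_{]0,S]}\|q-q^m\|_Q\dd\mu.
\]
The right-hand side tends to zero by dominated convergence, the $q^m$ being uniformly bounded by~\eqref{eq:discrete}. Hence $\Phi(\bxi)=0$. By homogeneity, $\Phi(\bxi)$ is the right-hand side of~\eqref{eq:qs}. The left-hand side of~\eqref{eq:qs} is nonnegative, because every $q(s)$ is admissible. So $\bu$ is a solution.

\medskip
\noindent\textbf{Step 4.} \textit{Absolutely continuous loads.} If $L$ is absolutely continuous, then $\mu=\rho\dd s$ with $0\leq\rho\in L^1(0,S)$. Thus $\bu$ is absolutely continuous, with derivative $\dot{\bu}(s)=\rho(s)\bxi(s)$ almost everywhere, and $\int_0^SR(q(s);\dot{\bu}(s))\dd s=\Phi(\bxi)=0$. The integrand is nonnegative, so for almost all $s$ and all $\bv\in V$:
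\[
R\bigl(q(s);\bv\bigr)\geq0=R\bigl(q(s);\dot{\bu}(s)\bigr).
\]
This is~\eqref{eq:pointwise}.\qed

\end{document}
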